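\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint,enumerate,hyperref}
\allowdisplaybreaks

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Schatten properties by counting cubes]{Schatten properties of commutators\\ by counting dyadic cubes}
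\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen has characterised the Schatten class membership of commutators $[b,T]$ with singular integrals on spaces of homogeneous type. His theorem gives a Besov condition above the critical index, constancy of $b$ up to that index, and a Sobolev condition for the critical weak class, all with $A_2$ weights. We give a short proof of the whole theorem. It uses one fixed system of dyadic cubes and the fact that at least half of the cubes in any finite family form a sparse family. This fact drives both the upper and the lower bounds, and no dyadic representation of $T$ is needed. The required characterisations of constants and Sobolev functions are also proved directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper concerns the relation between the smoothness of a function $b$ and the singular values of its commutator $[b,T]=bT-Tb$ with a singular integral. On $\R^d$ with $d\geq2$, Janson and Wolff \cite{JW} showed that $[b,T]\in S^p$ is a Besov condition when $p>d$, and that it forces $b$ to be constant when $p\leq d$. The work of Rochberg and Semmes \cite{RS}, together with the appendix of \cite{CST}, identifies $[b,T]\in S^{d,\infty}$ with $b\in\dot W^{1,d}$. After extensions to a number of particular settings, Hyt\"onen \cite{Hyt} obtained the general theorem below. Our purpose is to give a simple proof of it.

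We write $V(x,r):=\mu(B(x,r))$, $V(x,y):=V(x,\rho(x,y))$, and $\ave{f}_E:=\fint_Ef\ud\mu$. A weight $w$ is in $A_2$ if $\ave{w}_B\ave{w^{-1}}_B$ is bounded over all balls $B$.

\begin{theorem}[\cite{Hyt}, Theorem 1.1]\label{thm:main}
Let $(X,\rho,\mu)$ be a space of homogeneous type. Let $T$ be a bounded operator on $L^2(\mu)$ such that $Tf(x)=\int K(x,y)f(y)\ud\mu(y)$ off the support of $f$, where $K$ is continuous off the diagonal. Assume the following, uniformly in the points and in $0<r\leq R<\infty$.
\begin{enumerate}[\rm(i)]
\item\label{a:sep} For some $\Delta>0$, an $r$-separated subset of a ball of radius $R$ has $\lesssim(R/r)^\Delta$ points.
\item\label{a:dim} For some $0\leq d\leq D<\infty$, we have $(R/r)^d\lesssim V(x,R)/V(x,r)\lesssim(R/r)^D$.
\item\label{a:PI} If $d>1$, then $(X,\rho)$ is a complete metric space and, for some $\lambda\geq1$, all Lipschitz functions $f$ satisfy
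\[
 \fint_{B(x,r)}\abs{f-\ave{f}_{B(x,r)}}\ud\mu\lesssim r\Big(\fint_{B(x,\lambda r)}(\lip f)^d\ud\mu\Big)^{1/d},
\]
where $\lip f(x):=\liminf_{t\to0}t^{-1}\sup_{\rho(x,y)\leq t}\abs{f(x)-f(y)}$.
\item\label{a:CZ} For some $\eta\in(0,1]$, and whenever $\rho(x,x')\ll\rho(x,y)$,
\begin{align}
 \abs{K(x,y)}&\lesssim\frac1{V(x,y)},\label{eq:size}\\
 \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}&\lesssim\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\eta\frac1{V(x,y)}.\label{eq:holder}
\end{align}
\item\label{a:nondeg} For all $x$ and $r$, there is a point $y$ with $\rho(x,y)\approx r$ and
\[
 \abs{K(x,y)}+\abs{K(y,x)}\gtrsim V(x,y)^{-1}.
\]
\end{enumerate}
Let $b\in L^1_{\loc}(\mu)$ and $w\in A_2$, and take all Schatten classes on $L^2(w)=L^2(w\ud\mu)$.
\begin{enumerate}[\rm(1)]
\item\label{c:Besov} For $1<p<\infty$, we have
\[
 \Norm{b}{\dot B^p(\mu)}:=\Big(\iint\frac{\abs{b(x)-b(y)}^p}{V(x,y)^2}\ud\mu(x)\ud\mu(y)\Big)^{1/p}\lesssim\Norm{[b,T]}{S^p}.
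\]
The reverse estimate holds if $p>p(\eta):=\max\{1,(\frac\eta\Delta+\frac12)^{-1}\}$. Neither estimate needs \eqref{a:dim} or \eqref{a:PI}.
\item\label{c:const} For $d>1$ and $0<p\leq d$, the only $b$ with $[b,T]\in S^p$ are the constants.
\item\label{c:Sob} For $d=D>1$ and $\eta>(1-\frac d2)_+$, we have
\[
 \Norm{[b,T]}{S^{d,\infty}}\approx\Norm{b}{\dot M^{1,d}(\mu)}:=\inf_h\Norm{h}{L^d(\mu)},
\]
where the infimum is over all $h\geq0$ such that
\begin{equation}\label{eq:Hajlasz}
 \abs{b(x)-b(y)}\leq\rho(x,y)(h(x)+h(y))\qquad\text{for a.e. }x,y.
\end{equation}
\end{enumerate}
\end{theorem}

The case $w=1$ gives the first three conclusions of \cite[Theorem 1.1]{Hyt}, and general $w$ gives the fourth. A norm is infinite when the object is not in the corresponding space, so the estimates include the membership statements.

\begin{remark}\label{rem:form}
As $b$ may be unbounded, the commutator is initially the form
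\[
 \pair{[b,T]f}{g}:=\pair{Tf}{bg}-\pair{T(bf)}{g},\qquad\pair{f}{g}:=\int fg\ud\mu,
\]
on $L^2_b:=\{f\in L^2(\mu):bf\in L^2(\mu)\}$. We identify $[b,T]$ with a bounded operator on $L^2(w)$ if that operator represents the form for $f\in L^2_b\cap L^2(w)$ and $g\in L^2_b\cap L^2(w^{-1})$. By density, there is at most one such operator.
\end{remark}

As in \cite{Hyt,RS}, we pass through an oscillation norm. For a dyadic cube $Q\in\mathscr D$, let $Q^*$ be the union of $Q$ and its neighbours (see Section \ref{sec:cubes}), and put
\[
 m_r(Q):=\Big(\fint_{Q^*}\abs{b-\ave{b}_Q}^r\ud\mu\Big)^{1/r},\qquad
 \Norm{b}{\Osc^{p,q}}:=\Norm{m_1}{\ell^{p,q}(\mathscr D)}.
\]
The theorem then splits into a statement about operators and one about functions.

\begin{proposition}\label{prop:op}
Assume \eqref{a:sep}, \eqref{a:CZ} and \eqref{a:nondeg}. For $w\in A_2$ and $1\leq q\leq\infty$,
\begin{align}
 \Norm{b}{\Osc^{p,q}}&\lesssim\Norm{[b,T]}{S^{p,q}(L^2(w))},&&1<p<\infty,\label{eq:lower}\\
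 \Norm{[b,T]}{S^{p,q}(L^2(w))}&\lesssim\Norm{b}{\Osc^{p,q}},&&p(\eta)<p<\infty.\label{eq:upper}
\end{align}
When $p>2$, estimate \eqref{eq:upper} holds without the regularity condition \eqref{eq:holder}.
\end{proposition}

\begin{proposition}\label{prop:fn}
In the setting of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}[\rm(a)]
\item\label{f:Besov} $\Norm{b}{\Osc^{p,p}}\approx\Norm{b}{\dot B^p(\mu)}$ for $1<p<\infty$, even without \eqref{a:dim} and \eqref{a:PI}.
\item\label{f:const} If $d>1$ and $\Norm{b}{\Osc^{d,d}}<\infty$, then $b$ is constant almost everywhere.
\item\label{f:Sob} If $d=D>1$, then $\Norm{b}{\Osc^{d,\infty}}\approx\Norm{b}{\dot M^{1,d}(\mu)}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conclusion \eqref{c:Besov} combines Proposition \ref{prop:op} for $q=p$ with Proposition \ref{prop:fn}\eqref{f:Besov}. For \eqref{c:const}, use $S^p\subseteq S^d$, then \eqref{eq:lower}, and then Proposition \ref{prop:fn}\eqref{f:const}. Conversely, a constant $b$ gives $[b,T]=0$.

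If $d=D$, fix $x_0\in X$. Given $x$ and $r$, taking $R$ large in \eqref{a:dim} shows that
\begin{equation}\label{eq:Ahlfors}
 r^{-d}V(x,r)\approx R^{-d}V(x,R)\approx R^{-d}V(x_0,R)\approx V(x_0,1)\approx1.
\end{equation}
By comparing the volumes of disjoint balls, \eqref{a:sep} then holds with $\Delta=d$. For this $\Delta$, the assumptions of \eqref{c:Sob} say that $d>p(\eta)$. So \eqref{c:Sob} follows from Propositions \ref{prop:op} and \ref{prop:fn}\eqref{f:Sob}.
\end{proof}

\section{Methods, earlier work, and plan of the paper}

In \cite{Hyt}, the upper bound \eqref{eq:upper} comes from a dyadic representation theorem, following the Euclidean work of Wei and Zhang \cite{WZ}. This involves random dyadic systems, commutators of paraproducts and of shifts of arbitrary complexity, and a weighted square function estimate. The recent matrix-weighted extension \cite{HQ} takes the same route. A much simpler argument of \cite{JW} gives the unweighted $S^p$ bounds for $p>2$, and Hyt\"onen \cite{Hyt:rough} has extended it to the unweighted $S^{d,\infty}$ bound for $d>2$. Neither of these needs kernel regularity, but they leave out the weights and the exponents up to $2$.

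The lower bound in \cite{Hyt} is obtained by duality from a theory of nearly weakly orthogonal expansions, combined with an imported factorisation result. Parts \eqref{f:const} and \eqref{f:Sob} of Proposition \ref{prop:fn} rest there on a separate paper of Hyt\"onen and Korte \cite{HK}.

Our proof considers $N$ cubes at a time. Among any $N$ cubes, at least $N/2$ form a sparse family, and normalised bumps on a sparse family satisfy Bessel's inequality. This has two consequences.
\begin{itemize}
\item If $b$ oscillates by at least $t$ on $N$ cubes, then the first $N$ singular values of $[b,T]$ have average $\gtrsim t$. This gives the lower bound.
\item If $b$ oscillates by at most $t$ on $N$ cubes, then the corresponding $N$ Whitney pieces of the commutator kernel define an operator of $S^p$ norm $\lesssim tN^{1/p}$ for $p\geq2$. A rank count extends this to $p>p(\eta)$, and a summation gives the upper bound.
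\end{itemize}
The weight enters through a single application of H\"older's inequality. We need neither interpolation nor duality theorems for Schatten classes.

Several ingredients have earlier sources. Whitney decompositions, oscillation spaces, and the control of bumps by a maximal function are from \cite{RS}. The counting Lemma \ref{lem:half} is a version of the lemma on ``lighted cubes'' of Garrig\'os, Hern\'andez and Martell \cite[Lemma 4.3]{GHM} in greedy approximation, and Lemma \ref{lem:Bessel} is a standard sparse estimate, as in \cite{Lerner}. The absorption in Lemma \ref{lem:test} is a dual form of the approximate weak factorisation of \cite{Hyt:Jac}. Piecewise constant approximation of kernels is classical \cite{BirSol}, and the comparison of rank and Hilbert--Schmidt norm is applied to shifts in \cite{Hyt}.

On the side of functions, Section \ref{sec:Besov} follows \cite{Hyt}, with a telescoping sum in place of Lerner's formula. Lemma \ref{lem:PI} is a limiting form of the macroscopic Poincar\'e inequality of \cite{HK}, where it is also used to recognise constants. The easy half of Proposition \ref{prop:fn}\eqref{f:Sob} is argued as in \cite{Frank,HK}. In the other half we select good generations of cubes, in the spirit of Bonk and Saksman \cite{BS} for compact spaces. This avoids the infinitesimal analysis of Lipschitz functions and the approximation in the weak-type norm that are used in \cite{HK}. Our main contribution is the use of the counting lemma to obtain both commutator bounds directly.

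Section \ref{sec:cubes} sets up the cubes and lists the standard tools that we quote. The only other quoted result is the Keith--Zhong theorem, stated in Section \ref{sec:critical}, which \cite{Hyt} also needs through \cite{HK}. No result of \cite{Hyt} or \cite{HK} is used. Section \ref{sec:sparse} treats sparse families, Section \ref{sec:lower} proves \eqref{eq:lower}, Sections \ref{sec:Besov} and \ref{sec:critical} prove Proposition \ref{prop:fn}, and Section \ref{sec:upper} proves \eqref{eq:upper}.

\section{Standard tools and dyadic cubes}\label{sec:cubes}

Implied constants may depend on the space, the kernel, the weight and the exponents, but not on $b$ or on any choice of cubes. Functions may be complex-valued, and $L^1_{\loc}$ means integrable on balls. Every quasi-metric is equivalent to a power of a metric \cite[Proposition 14.5]{Heinonen}, so we may assume that $\rho$ is such a power. As usual, $\mu$ is a Borel measure or its completion. We use the Lebesgue differentiation theorem and the boundedness of the non-centred maximal operator $M$ on $L^p(\mu)$ for $p>1$ \cite[Chapters 1--2]{Heinonen}.

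An $A_2$ weight satisfies the reverse H\"older inequality $\ave{w^\tau}_B^{1/\tau}\lesssim\ave{w}_{CB}$ for some $\tau>1$ and a fixed dilation factor $C$ \cite[Theorem 1.1]{HPR}. Applying this to $w$ and $w^{-1}$, we fix $\tau>1$ such that
\begin{equation}\label{eq:RH}
 \ave{w^\tau}_B\ave{w^{-\tau}}_B\lesssim1\qquad\text{for all balls }B.
\end{equation}

If $c^*$ is the decreasing rearrangement of a sequence $c$, then
\[
 \Norm{c}{\ell^{p,q}}\approx\Norm{\{2^{n/p}c^*(2^n)\}_{n\geq0}}{\ell^q}.
\]
The $S^{p,q}$ norm of an operator $A$ is the $\ell^{p,q}$ norm of its singular values $a_n(A)$, $n\geq1$, and $S^p=S^{p,p}$. For $1<p<\infty$ and $1\leq q\leq\infty$, we need two facts about sequences \cite[Chapter 4, Lemma 4.5 and Theorem 4.13]{BenSh}. By Hardy's inequality, the averages $N^{-1}\sum_{n\leq N}c^*(n)$ have $\ell^{p,q}$ norm $\lesssim\Norm{c}{\ell^{p,q}}$. By the Marcinkiewicz theorem, a sublinear map that is bounded on $\ell^1$ and on $\ell^r$, with $p<r<\infty$, is bounded on $\ell^{p,q}$.

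By \cite{Christ} and \cite[Theorem 2.2]{HKai}, there are constants $c_0,C_0>0$ with the following property. For every small $\delta>0$, there are countable Borel partitions $\mathscr D_k$ of $X$, $k\in\Z$, such that $\mathscr D_{k+1}$ refines $\mathscr D_k$ and each $Q\in\mathscr D_k$ has a centre $z_Q$ with
\begin{equation}\label{eq:cubes}
 B(z_Q,c_0\delta^k)\subseteq Q\subseteq B(z_Q,C_0\delta^k).
\end{equation}
We put $\ell(Q):=\delta^k$ and $\mathscr D:=\bigcup_k\mathscr D_k$. The \emph{children} of $Q\in\mathscr D_k$ are the cubes of $\mathscr D_{k+1}$ inside it.

By \eqref{a:nondeg}, the inner ball in \eqref{eq:cubes} has diameter $\gtrsim\delta^k$, with a constant independent of $\delta$. We can therefore fix $\delta$ so small that \emph{every cube has at least two children}. By doubling, each child has measure $\gtrsim\mu(Q)$. Hence there is $\theta<1$ such that
\begin{equation}\label{eq:theta}
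 \mu(Q)\lesssim\mu(P)\leq\theta\mu(Q)\qquad\text{if $P$ is a child of $Q$}.
\end{equation}

Two cubes $P,Q\in\mathscr D_k$, possibly equal, are \emph{neighbours} if $\rho(P,Q)<\delta^k$. By doubling, $Q$ has boundedly many neighbours, each of measure $\approx\mu(Q)$. Their union $Q^*$ satisfies
\[
 B(x,\ell(Q))\subseteq Q^*\subseteq B(x,C\ell(Q))\quad(x\in Q),\qquad P^*\subseteq Q^*\quad(P\subseteq Q).
\]
Thus, for $x\neq y$, the cubes $Q$ with $(x,y)\in Q\times Q^*$ are a smallest one and all its ancestors. It follows that the \emph{Whitney sets}
\[
 W_Q:=\bigcup_{P\text{ child of }Q}P\times(Q^*\setminus P^*),\qquad Q\in\mathscr D,
\]
partition $\{(x,y):x\neq y\}$: a pair lies in $W_Q$ exactly when $Q$ is its smallest cube. Moreover,
\begin{equation}\label{eq:Whitney}
 \rho(x,y)\approx\ell(Q),\qquad V(x,y)\approx\mu(Q)\qquad\text{for }(x,y)\in W_Q.
\end{equation}

\section{Sparse families and weighted bumps}\label{sec:sparse}

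We call $\mathscr S\subset\mathscr D$ \emph{sparse} if one can choose a child $E_Q$ of each $Q\in\mathscr S$ so that the sets $E_Q$ are pairwise disjoint.

\begin{lemma}\label{lem:half}
Every family $\mathscr F$ of $N$ cubes has a sparse subfamily of at least $N/2$ cubes.
\end{lemma}

\begin{proof}
Call the maximal members of $\mathscr F$ strictly inside $Q\in\mathscr F$ the successors of $Q$. Each cube is a successor of at most one cube, so at most $N/2$ cubes have two or more successors. Let $\mathscr S$ consist of the other cubes of $\mathscr F$. Since $Q\in\mathscr S$ has at least two children, one of them, $E_Q$, contains no member of $\mathscr F$. For distinct $P,Q\in\mathscr S$, the cubes $E_P$ and $E_Q$ are distinct, and $E_P\subsetneq E_Q$ is impossible because it implies $P\subseteq E_Q$. So they are disjoint.
\end{proof}

Let $B_Q:=B(z_Q,\Lambda\ell(Q))\supseteq Q^*$, where the large constant $\Lambda$ is fixed in Lemma \ref{lem:test}. With $\tau$ from \eqref{eq:RH}, fix exponents $s$ and $r$ such that
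\begin{equation}\label{eq:exponents}
 2<s<2\tau,\qquad\frac1s=\frac1{2\tau}+\frac1r.
\end{equation}
A \emph{bump on $Q$} is a function $u$ that vanishes outside $B_Q$ and satisfies $\ave{\abs{u}^s}_{B_Q}^{1/s}\lesssim\mu(Q)^{-1/2}$, with a uniform constant. In particular, $\Norm{u}{L^2(\mu)}\lesssim1$.

\begin{lemma}\label{lem:Bessel}
If $\mathscr S$ is sparse and $u_Q$ is a bump on $Q$ for each $Q\in\mathscr S$, then
\[
 \sum_{Q\in\mathscr S}\abs{\pair{f}{u_Q}}^2\lesssim\Norm{f}{L^2(\mu)}^2.
\]
\end{lemma}

\begin{proof}
H\"older's inequality and $\mu(B_Q)\approx\mu(Q)\approx\mu(E_Q)$ give
\[
 \abs{\pair{f}{u_Q}}^2\lesssim\mu(Q)\ave{\abs{f}^{s'}}_{B_Q}^{2/s'}\lesssim\int_{E_Q}(M\abs{f}^{s'})^{2/s'}\ud\mu.
\]
Sum over the disjoint sets $E_Q$ and use the maximal theorem with exponent $2/s'>1$.
\end{proof}

To absorb the weight into bumps, let $\gamma_Q:=\ave{w^\tau}_{B_Q}^{1/(2\tau)}$ and
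\[
 \alpha_Q:=\frac{w^{1/2}1_{B_Q}}{\gamma_Q\,\mu(Q)^{1/2}},\qquad
 \beta_Q:=\frac{\gamma_Q\,w^{-1/2}1_{B_Q}}{\mu(Q)^{1/2}}.
\]
By \eqref{eq:RH}, both functions have $L^{2\tau}$ mean $\lesssim\mu(Q)^{-1/2}$ over $B_Q$. Thus H\"older's inequality and \eqref{eq:exponents} show that
\begin{equation}\label{eq:bumps}
 \phi\alpha_Q\text{ and }\phi\beta_Q\text{ are bumps on $Q$ whenever }\ave{\abs{\phi}^r}_{B_Q}\leq1.
\end{equation}
This is the only estimate on $w$ that we need.

\section{The lower bound}\label{sec:lower}

We first detect the oscillation on one cube by a pair of test functions.

\begin{lemma}\label{lem:test}
If $\Lambda$ is large enough, then for each $Q\in\mathscr D$ there are functions $f_Q,g_Q$, with $\abs{f_Q},\abs{g_Q}\leq1_{B_Q}$ and with supports at a positive distance, such that
\begin{equation}\label{eq:test}
 m_1(Q)\lesssim\frac1{\mu(Q)}\Big|\iint(b(x)-b(y))K(x,y)f_Q(y)g_Q(x)\ud\mu(y)\ud\mu(x)\Big|.
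\end{equation}
\end{lemma}

\begin{proof}
For a large constant $L$, assumption \eqref{a:nondeg} gives a point $y_0$ with $\rho(z_Q,y_0)\approx L\ell(Q)$ such that $\zeta:=K(z_Q,y_0)$ or $K(y_0,z_Q)$ has modulus $\gtrsim V(z_Q,y_0)^{-1}$. We treat the first case. The second follows by exchanging the two variables.

Let $E:=Q^*$, and let $F\ni y_0$ be the cube of the same generation as $Q$. Two applications of \eqref{eq:holder} give $\abs{K-\zeta}\lesssim L^{-\eta}\abs{\zeta}$ on $E\times F$, uniformly in large $L$. Fix $L$ so that $\rho(E,F)>0$ and
\[
 \abs{K-\zeta}\leq\tfrac16\abs{\zeta}\quad\text{on }E\times F.
\]
Then fix $\Lambda$ so that $E\cup F\subseteq B_Q$. By doubling, $\mu(E)\approx\mu(F)\approx\mu(Q)\approx\abs{\zeta}^{-1}$.

Consider the finite quantities
\[
 \Omega:=\fint_E\fint_F\abs{b(x)-b(y)},\qquad I:=\fint_E\abs{b-\ave{b}_F},\qquad J:=\fint_F\abs{\ave{b}_E-b}.
\]
We have $m_1(Q)\lesssim I\leq\Omega$ and
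\[
 \Omega\leq I+\abs{\ave{b}_F-\ave{b}_E}+J\leq3\max(I,J).
\]
Each of $I$ and $J$ has the form $\fint_E\fint_F(b(x)-b(y))f(y)g(x)$ with $\abs{f}=1_F$ and $\abs{g}=1_E$. For $I$, take $f=1_F$ and let $g$ cancel the phase of $b-\ave{b}_F$. For $J$, take $g=1_E$ and let $f$ cancel the phase of $\ave{b}_E-b$. If $f_Q,g_Q$ is the pair that gives $\max(I,J)$, then
\[
 \Big|\fint_E\fint_F(b(x)-b(y))K(x,y)f_Q(y)g_Q(x)\Big|\geq\abs{\zeta}\Big(\frac\Omega3-\frac\Omega6\Big)\gtrsim\frac{m_1(Q)}{\mu(Q)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Suppose that $[b,T]\in S^{p,q}(L^2(w))$. The operator $A:=w^{1/2}[b,T]w^{-1/2}$ on $L^2(\mu)$ has the same singular values. The double integral in \eqref{eq:test} equals $\pair{[b,T]f_Q}{g_Q}$. Indeed, this follows from the kernel representation if both functions are cut off to $\{\abs{b}\leq n\}$, and dominated convergence removes the cut-off. Hence
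\[
 m_1(Q)\lesssim\abs{\pair{Au_Q}{v_Q}},\qquad u_Q:=f_Q\alpha_Q,\quad v_Q:=g_Q\beta_Q,
\]
and $u_Q,v_Q$ are bumps by \eqref{eq:bumps}.

Given a family $\mathscr F$ of $N$ cubes, let $\mathscr S\subseteq\mathscr F$ be as in Lemma \ref{lem:half}. By Lemma \ref{lem:Bessel}, the maps
\[
 U_1c:=\sum_{Q\in\mathscr S}c_Qu_Q,\qquad U_2f:=\{\pair{f}{v_Q}\}_{Q\in\mathscr S}
\]
between $\ell^2(\mathscr S)$ and $L^2(\mu)$ have norms $\lesssim1$. The matrix $U_2AU_1$ has size at most $N$ and diagonal entries $\pair{Au_Q}{v_Q}$. Therefore
\[
 \frac N2\min_{Q\in\mathscr F}m_1(Q)\lesssim\sum_{Q\in\mathscr S}\abs{\pair{Au_Q}{v_Q}}\leq\Norm{U_2AU_1}{S^1}\lesssim\sum_{n=1}^Na_n(A).
\]
Taking the supremum over $\mathscr F$ gives $m_1^*(N)\lesssim N^{-1}\sum_{n\leq N}a_n(A)$, and Hardy's inequality finishes the proof.
\end{proof}

\section{Oscillation norms and Besov spaces}\label{sec:Besov}

The exponent of the local oscillations does not affect their Lorentz norm.

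\begin{lemma}\label{lem:JN}
For $1<p<\infty$, $1\leq q\leq\infty$ and any $1\leq r<\infty$, we have $\Norm{m_r}{\ell^{p,q}}\approx\Norm{m_1}{\ell^{p,q}}$.
\end{lemma}

\begin{proof}
Since $m_r$ increases with $r$, it suffices to prove ``$\lesssim$'' for $r>p$. For $j\geq0$, let $\mathscr N_j(Q)$ consist of the $j$th generation descendants of the neighbours of $Q$. These cubes are disjoint, and each has measure $\lesssim\theta^j\mu(Q)$ by \eqref{eq:theta}.

If $x\in R_j\in\mathscr N_j(Q)$ for all $j$, then
\[
 \abs{\ave{b}_{R_0}-\ave{b}_Q}\lesssim m_1(Q),\qquad\abs{\ave{b}_{R_{j+1}}-\ave{b}_{R_j}}\lesssim m_1(R_j).
\]
By telescoping and Lebesgue differentiation, almost everywhere on $Q^*$ we have
\[
 \abs{b-\ave{b}_Q}\lesssim m_1(Q)+\sum_{j\geq0}\sum_{R\in\mathscr N_j(Q)}m_1(R)1_R.
\]
Taking $L^r$ means over $Q^*$ gives $m_r\lesssim\Phi m_1$, where
\[
 \Phi c(Q):=\sum_{j\geq0}\theta^{j/r}\Big(\sum_{R\in\mathscr N_j(Q)}\abs{c(R)}^r\Big)^{1/r}.
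\]
For each $j$, a cube $R$ belongs to $\mathscr N_j(Q)$ for boundedly many $Q$. Hence the sublinear map $\Phi$ is bounded on $\ell^r$. It is also bounded on $\ell^1$, since the inner $\ell^r$ norm is at most the $\ell^1$ norm. By the Marcinkiewicz theorem, it is bounded on $\ell^{p,q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fn}\eqref{f:Besov}]
By Jensen's inequality and the triangle inequality, $m_p(Q)^p\approx\fint_Q\fint_{Q^*}\abs{b(x)-b(y)}^p$. Thus Lemma \ref{lem:JN} gives
\[
 \Norm{b}{\Osc^{p,p}}^p\approx\iint\abs{b(x)-b(y)}^p\sum_{Q\in\mathscr D}\frac{1_{Q\times Q^*}(x,y)}{\mu(Q)^2}\ud\mu(x)\ud\mu(y).
\]
For $(x,y)\in W_P$, the sum runs over $P$ and its ancestors. By \eqref{eq:theta} and \eqref{eq:Whitney}, it is $\approx\mu(P)^{-2}\approx V(x,y)^{-2}$.
\end{proof}

\section{Constants and Sobolev functions}\label{sec:critical}

In this section $d>1$, so $\rho$ is a complete metric. Let
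\[
 \Lip f(x):=\limsup_{y\to x}\frac{\abs{f(x)-f(y)}}{\rho(x,y)}.
\]
We say that $(P_t)$ holds if there is $\lambda\geq1$ such that
\[
 \fint_B\abs{f-\ave{f}_B}\ud\mu\lesssim R\,\ave{(\Lip f)^t}_{\lambda B}^{1/t}
\]
for all Lipschitz functions $f$ and all balls $B$, where $R$ is the radius of $B$. Since $\lip f\leq\Lip f$, assumption \eqref{a:PI} implies $(P_d)$.

\begin{theorem}[Keith and Zhong \cite{KZ}, Theorem 1.0.1]\label{thm:KZ}
A complete doubling metric measure space that satisfies $(P_d)$ with $d>1$ also satisfies $(P_t)$ for some $t\in(1,d)$.
\end{theorem}

Our substitute for the gradient of $b$ at scale $\delta^k$ is
\[
 g_k:=\delta^{-k}\sum_{Q\in\mathscr D_k}m_1(Q)1_Q.
\]

\begin{lemma}\label{lem:PI}
If $(P_t)$ holds, then every ball $B$ of radius $R$ satisfies
\[
 \fint_B\abs{b-\ave{b}_B}\ud\mu\lesssim R\liminf_{k\to\infty}\ave{g_k^t}_{\lambda B}^{1/t}.
\]
\end{lemma}

\begin{proof}
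The functions $(1-2\delta^{-k}\rho(\cdot,P))_+$, $P\in\mathscr D_k$, have bounded overlap, and their sum is at least $1$. Dividing by this sum gives a partition of unity $\{\varphi_P\}$ with Lipschitz constants $\lesssim\delta^{-k}$. Put $b_k:=\sum_P\ave{b}_P\varphi_P$. On any given ball only finitely many terms are nonzero, so $(P_t)$ applies to $b_k$.

If $x\in Q\in\mathscr D_k$, then on $B(x,\delta^k/2)$ we have
\[
 b_k=\ave{b}_Q+\sum_{P\text{ neighbour of }Q}(\ave{b}_P-\ave{b}_Q)\varphi_P.
\]
Hence $\Lip b_k\lesssim g_k$. Also $\abs{b_k(x)-b(x)}\lesssim\fint_{Q^*}\abs{b-b(x)}$, so $b_k\to b$ almost everywhere. Fatou's lemma and $(P_t)$ give
\[
 \fint_B\fint_B\abs{b(x)-b(y)}\leq\liminf_{k\to\infty}\fint_B\fint_B\abs{b_k(x)-b_k(y)}\lesssim R\liminf_{k\to\infty}\ave{g_k^t}_{\lambda B}^{1/t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fn}\eqref{f:const}]
Let $B$ have radius $R$. If $Q\in\mathscr D_k$ meets $\lambda B$ and $\delta^k\leq R$, then $\mu(Q)\lesssim(\delta^k/R)^d\mu(B)$ by \eqref{a:dim}. Hence
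\[
 R^d\ave{g_k^d}_{\lambda B}\lesssim\sum_{Q\in\mathscr D_k}m_1(Q)^d.
\]
The right side tends to $0$ as $k\to\infty$, since $m_1\in\ell^d$. By Lemma \ref{lem:PI} with $t=d$, the function $b$ is almost everywhere constant on every ball.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fn}\eqref{f:Sob}]
By \eqref{eq:Ahlfors}, we have $\mu(Q)\approx\ell(Q)^d$. If $h$ satisfies \eqref{eq:Hajlasz}, then
\[
 m_1(Q)\lesssim\ell(Q)\ave{h}_{Q^*}\lesssim\ell(Q)Mh(x)\qquad\text{for all }x\in Q.
\]
Summing a geometric series, we find for each $\kappa>0$ that
\[
 \#\{Q:m_1(Q)>\kappa\}\approx\int\sum_{\substack{Q\ni x\\ m_1(Q)>\kappa}}\ell(Q)^{-d}\ud\mu(x)\lesssim\int\Big(\frac{Mh}{\kappa}\Big)^d\ud\mu\lesssim\frac{\Norm{h}{L^d(\mu)}^d}{\kappa^d}.
\]
Thus $\Norm{b}{\Osc^{d,\infty}}\lesssim\Norm{b}{\dot M^{1,d}(\mu)}$.

For the converse, we may assume by homogeneity that $m_1^*(n)\leq n^{-1/d}$ for all $n$. For each integer $N\geq1$,
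\[
 \sum_{Q:\,m_1(Q)>\delta^{3N}}m_1(Q)^d\leq\sum_{n\leq\delta^{-3Nd}}\frac1n\lesssim N.
\]
So some generation $k=k_N\in(N,2N]$ contributes $\lesssim1$ to the sum on the left. Let $G_N$ be the part of $g_{k_N}$ that comes from the cubes with $m_1(Q)>\delta^{3N}$. Then
\[
 \Norm{G_N}{L^d(\mu)}\lesssim1,\qquad g_{k_N}\leq G_N+\delta^N.
\]
Take $t<d$ from Theorem \ref{thm:KZ}. A subsequence of $G_N^t$ converges weakly in $L^{d/t}(\mu)$ to some $G\geq0$, and $h:=(MG)^{1/t}$ satisfies $\Norm{h}{L^d(\mu)}\lesssim1$. By Lemma \ref{lem:PI},
\[
 \fint_{B(x,R)}\abs{b-\ave{b}_{B(x,R)}}\ud\mu\lesssim R\,\ave{G}_{B(x,\lambda R)}^{1/t}\leq R\,h(x)
\]
for all $x$ and $R$. Telescoping over the radii $2^{-j}R$ gives $\abs{b(x)-\ave{b}_{B(x,R)}}\lesssim R\,h(x)$ at Lebesgue points of $b$. For two such points $x,y$ and $R=\rho(x,y)$, the inclusion $B(y,R)\subseteq B(x,2R)$ also gives
\[
 \abs{\ave{b}_{B(y,R)}-\ave{b}_{B(x,2R)}}\lesssim R\,h(x).
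\]
Hence a constant multiple of $h$ satisfies \eqref{eq:Hajlasz}.
\end{proof}

\section{The upper bound}\label{sec:upper}

We first check that the commutator has no part concentrated on the diagonal. The kernel $(b(x)-b(y))K(x,y)$ is taken to be zero there.

\begin{lemma}\label{lem:kernel}
For $f,g\in L^2_b$, we have
\[
 \pair{[b,T]f}{g}=\iint(b(x)-b(y))K(x,y)f(y)g(x)\ud\mu(y)\ud\mu(x),
\]
provided that the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $\Psi$ be the integrand. Let $\Gamma(E,F)$ be the difference of the two sides with $1_Eg$ and $1_Ff$ in place of $g$ and $f$. In each argument, $\Gamma$ is additive and continuous along increasing sequences of sets. It vanishes on bounded sets at a positive distance. It then vanishes on disjoint bounded closed sets, by exhausting $E$ with $\{x\in E:\rho(x,F)>1/n\}$. By inner regularity, it vanishes on all pairs of disjoint measurable sets.

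Let $E:=\{\abs{b}\leq n\}$. Split it into finitely many sets $E_i$, on each of which $b$ is within $\eps$ of a constant. Subtracting a constant from $b$ does not change the commutator, so
\[
 \abs{\Gamma(E,E)}\leq\sum_i\abs{\Gamma(E_i,E_i)}\leq2\eps\Norm{T}{}\Norm{f}{L^2(\mu)}\Norm{g}{L^2(\mu)}+\iint_{\abs{b(x)-b(y)}\leq2\eps}\abs{\Psi}.
\]
Since $\Psi=0$ where $b(x)=b(y)$, the right side tends to $0$ with $\eps$. Now let $n\to\infty$.
\end{proof}

Formally, $w^{1/2}[b,T]w^{-1/2}$ has the kernel $HK$, where
\[
 H(x,y):=w(x)^{1/2}(b(x)-b(y))w(y)^{-1/2}.
\]
For a finite family $\mathscr F\subset\mathscr D$, let $A_{\mathscr F}$ be the integral operator on $L^2(\mu)$ with kernel $\sum_{Q\in\mathscr F}1_{W_Q}HK$. From now on, $r$ is the exponent from \eqref{eq:exponents}.

\begin{lemma}\label{lem:N}
Let $\mathscr F$ consist of at most $N$ cubes, each with $m_r(Q)\leq t$, where $0<t<\infty$. Then
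\[
 \Norm{A_{\mathscr F}}{S^p}\lesssim tN^{1/p},\qquad p(\eta)<p<\infty.
\]
For $p\geq2$, this does not need \eqref{eq:holder}, and it also holds with $\abs{HK}$ in place of $HK$.
\end{lemma}

\begin{proof}
For $Q\in\mathscr F$, the function $\phi_Q:=t^{-1}\abs{b-\ave{b}_Q}1_{Q^*}$ satisfies $\ave{\phi_Q^r}_{B_Q}\leq1$. On $W_Q$, by \eqref{eq:size} and \eqref{eq:Whitney},
\begin{equation}\label{eq:dom}
 \abs{HK}(x,y)\lesssim\frac{\abs{H(x,y)}}{\mu(Q)}\leq t\big(\phi_Q(x)+\phi_Q(y)\big)\alpha_Q(x)\beta_Q(y).
\end{equation}
By \eqref{eq:bumps}, the right side is $t$ times a sum of two products of a bump in $x$ and a bump in $y$. In particular, its $L^2(\mu\times\mu)$ norm is $\lesssim t$.

\emph{Case $p=2$.} The $S^2$ norm is the $L^2$ norm of the kernel, and the sets $W_Q$ are disjoint. So $\Norm{A_{\mathscr F}}{S^2}^2\lesssim t^2N$.

\emph{Case $p>2$.} If $\mathscr S\subseteq\mathscr F$ is sparse, then \eqref{eq:dom}, the Cauchy--Schwarz inequality and Lemma \ref{lem:Bessel} give $\Norm{A_{\mathscr S}}{}\lesssim t$ in the operator norm. Therefore
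\[
 \Norm{A_{\mathscr S}}{S^p}^p\leq\Norm{A_{\mathscr S}}{}^{p-2}\Norm{A_{\mathscr S}}{S^2}^2\lesssim t^p\,\#\mathscr S.
\]
Repeated use of Lemma \ref{lem:half} partitions $\mathscr F$ into sparse families $\mathscr S_0,\mathscr S_1,\ldots$ with $\#\mathscr S_i\leq2^{-i}N$. Hence
\[
 \Norm{A_{\mathscr F}}{S^p}\lesssim\sum_{i\geq0}t(2^{-i}N)^{1/p}\lesssim tN^{1/p}.
\]

\emph{Case $p(\eta)<p<2$.} Let $Q\in\mathscr F\cap\mathscr D_k$ and $(x,y)\in W_Q$. For $j\geq1$, put
\[
 K_j(x,y):=K(z_R,y),\qquad\text{where }x\in R\in\mathscr D_{k+j}.
\]
Note that $(z_R,y)\in W_Q$, since $R$ lies in a single child of $Q$. Let $K_j:=0$ outside $\bigcup_{Q\in\mathscr F}W_Q$, and let $K_0:=0$. By \eqref{eq:holder} for large $j$ and \eqref{eq:size} for the remaining $j$,
\[
 \abs{K-K_j}\lesssim\delta^{j\eta}/\mu(Q)\qquad\text{on }W_Q.
\]
Let $A^{(j)}$ have the kernel $H(K_j-K_{j-1})$. As in the case $p=2$, estimate \eqref{eq:dom} shows that
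\[
 A_{\mathscr F}=\sum_{j\geq1}A^{(j)}\quad\text{in }S^2,\qquad\Norm{A^{(j)}}{S^2}\lesssim\delta^{j\eta}tN^{1/2}.
\]

For $x$ in a fixed $R\in\mathscr D_{k+j}$, the function $1_{W_Q}(K_j-K_{j-1})$ depends on $y$ only. Also, $H$ is a sum of two products of a function of $x$ and a function of $y$. Thus each pair $(Q,R)$ contributes an operator of rank at most two to $A^{(j)}$. The centres $z_R$ are $c_0\delta^{k+j}$-separated, so $Q$ contains $\lesssim\delta^{-j\Delta}$ cubes $R$ by \eqref{a:sep}. Hence $\operatorname{rank}A^{(j)}\lesssim N\delta^{-j\Delta}$, and H\"older's inequality for the singular values gives
\[
 \Norm{A^{(j)}}{S^p}\leq(\operatorname{rank}A^{(j)})^{\frac1p-\frac12}\Norm{A^{(j)}}{S^2}\lesssim\delta^{j(\eta-\Delta(\frac1p-\frac12))}\,tN^{1/p}.
\]
Since $p>p(\eta)$, we have $p>1$ and $\eta>\Delta(\frac1p-\frac12)$. So we can sum over $j$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
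Let $\Norm{b}{\Osc^{p,q}}<\infty$. By Lemma \ref{lem:JN}, the numbers $c_k:=2^{k/p}m_r^*(2^k)$, $k\geq0$, satisfy $\Norm{c}{\ell^q}\approx\Norm{b}{\Osc^{p,q}}$. List the cubes with $m_r(Q)>0$ as $Q_1,Q_2,\ldots$ in decreasing order of $m_r$. On the Whitney sets of all other cubes, $H=0$ almost everywhere. Put
\[
 A_k:=A_{\mathscr F_k},\qquad\mathscr F_k:=\{Q_n:2^k\leq n<2^{k+1}\}.
\]
Choose $p(\eta)<p_0<p<p_1<\infty$ with $p_1\geq2$. If $p>2$, take $p_0=2$, so that \eqref{eq:holder} is not used. By Lemma \ref{lem:N},
\begin{equation}\label{eq:Ak}
 \Norm{A_k}{S^{p_i}}\lesssim2^{k(\frac1{p_i}-\frac1p)}c_k,\qquad i=0,1.
\end{equation}

In particular, $A:=\sum_kA_k$ converges in $S^{p_1}$. The same holds with $\abs{HK}$ in place of $HK$. Thus $\pair{Af}{g}$ is the absolutely convergent integral of $(HK)(x,y)f(y)g(x)$ for all $f,g\in L^2(\mu)$. By Lemma \ref{lem:kernel}, we have $[b,T]=w^{-1/2}Aw^{1/2}$ in the sense of Remark \ref{rem:form}. It remains to estimate the singular values of $A$.

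Split $A=\sum_{k\leq n}A_k+\sum_{k>n}A_k$, and use the elementary inequalities
\[
 a_{2N-1}(Y+Z)\leq a_N(Y)+a_N(Z),\qquad a_N(Y)\leq N^{-1/p_i}\Norm{Y}{S^{p_i}}
\]
with $N=2^n$. Together with \eqref{eq:Ak}, they give, for all $n\geq0$,
\[
 2^{n/p}a_{2^{n+1}-1}(A)\lesssim\sum_{k\leq n}2^{-(n-k)(\frac1{p_0}-\frac1p)}c_k+\sum_{k>n}2^{-(k-n)(\frac1p-\frac1{p_1})}c_k.
\]
The right side is the convolution of $c$ with a summable sequence. Taking $\ell^q$ norms, we obtain $\Norm{A}{S^{p,q}}\lesssim\Norm{c}{\ell^q}\approx\Norm{b}{\Osc^{p,q}}$.
\end{proof}

This completes the proof of Proposition \ref{prop:op}, and hence of Theorem \ref{thm:main}.

\begin{remark}
It is noted in \cite{Hyt} that the upper bounds do not need \eqref{a:nondeg}. For them, we used \eqref{a:nondeg} only to give each cube two children. In a general space of homogeneous type, a set may be a cube in several generations. We then count it once, and define its side length, centre, neighbours and children in its last generation, so that it again has at least two children. A cube with no last generation is a single point. For it, we put $\ell(Q)=0$, $Q^*=Q$ and $W_Q=\varnothing$, so that $m_r(Q)=0$ and the cube contributes to none of the sums.

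Only two properties need a new check. Both follow from the observation that, by \eqref{eq:cubes}, a cube $P\in\mathscr D_k$ with $\ell(P)\ll\delta^k$ satisfies $\rho(P,X\setminus P)\gtrsim\delta^k$. First, this gives \eqref{eq:Whitney} when a child $P$ of $Q$ has $\ell(P)\ll\ell(Q)$. Second, it shows that $P$ can be a neighbour of another cube only in its first boundedly many generations. Thus $P$ is still a neighbour of boundedly many cubes, as required in Lemma \ref{lem:JN}. With these conventions, Sections \ref{sec:sparse}, \ref{sec:Besov} and \ref{sec:upper} apply as before.
\end{remark}

\end{document}
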